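\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Cp}{\mathcal{C}_{\mathrm{per}}}
\newcommand{\Cz}{\mathring{\mathcal{C}}_{\mathrm{per}}}
\newcommand{\Hp}[1]{H^{#1}_{\mathrm{per}}}
\newcommand{\Nh}{\mathcal{N}_h}
\newcommand{\dt}{\Delta t}

\begin{document}

\begin{frontmatter}

\title{A Short Convergence Proof, without Refinement Requirement, for a
Positivity-Preserving Scheme for the Functionalized Cahn-Hilliard Equation
with Logarithmic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained analysis of the convex splitting finite
difference scheme of Chen, Jing and Wu for the functionalized Cahn-Hilliard
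equation with logarithmic potential. Their main theorem is an $O(\dt+h^2)$
error estimate in $l^\infty(0,T;L^2_h)\cap l^2(0,T;H^3_h)$ under the condition
$\dt\le C_1h$. Its proof combines a higher order asymptotic expansion, inverse
inequalities and two successive energy estimates. We replace these by one
elementary bound on a Fourier multiplier and one application of Brouwer's
theorem. The argument gives the same rate in the stronger norm
$l^\infty(0,T;H^3_h)$, hence in the maximum norm, and it needs no relation
between $\dt$ and $h$. Unique solvability, positivity and energy stability are
also proved, each in a few lines.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Let $\Omega=(0,1)^d$ with $1\le d\le3$, and let $T>0$. This paper concerns the
functionalized Cahn-Hilliard (FCH) equation
\begin{equation}\label{FCH}
\begin{cases}
\partial_t\phi=\Delta\mu,\\
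\mu=-\epsilon^2\Delta\omega+F''(\phi)\omega-\epsilon^p\eta\omega,\\
\omega=-\epsilon^2\Delta\phi+F'(\phi),
\end{cases}
\qquad\text{in }\Omega\times(0,T),
\end{equation}
with periodic boundary conditions. The parameters are $\epsilon,\eta,\lambda>0$
and $p\in\{1,2\}$, and $F$ is the Flory-Huggins potential on $(-1,1)$:
\begin{gather*}
F(r)=B(r)-\frac\lambda2r^2,\qquad B(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r),\\
\beta(r):=B'(r)=\ln\frac{1+r}{1-r}.
\end{gather*}
System \eqref{FCH} is a sixth order gradient flow that models amphiphilic
mixtures. Its nonlinearity is singular at the pure states $\pm1$. Schimperna
and Wu \cite{SW} studied its well-posedness and the separation of solutions
from $\pm1$, under Neumann boundary conditions.

For a polynomial potential, Feng et al.\ \cite{Feng} analyzed an FCH scheme
built on the convex splitting method \cite{ES,Eyre}. For the Cahn-Hilliard
equation with logarithmic potential, schemes that keep the solution in $(-1,1)$
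were studied by Copetti and Elliott \cite{CE} and by Chen et al.\ \cite{CWWW}.
Chen, Jing and Wu \cite{CJW} then constructed such a scheme for \eqref{FCH}.
They proved unique solvability and positivity \cite[Theorem 3.1]{CJW}, energy
stability \cite[Theorem 4.1]{CJW} and, building on both, an optimal error
estimate for $\dt\le C_1h$ \cite[Theorem 5.1]{CJW}.

The difficulty in the error estimate is to keep the numerical solution at a
distance from $\pm1$ that does not depend on $\dt$ and $h$. In \cite{CJW},
following \cite{Liu}, three correctors are first added to the exact solution,
each solving a linear sixth order equation, to reach a truncation error
$O(\dt^3+h^3)$. An $H_h^{-1}$ estimate is proved under an induction hypothesis,
and inverse inequalities turn it into the required separation. A second energy
estimate, which also uses an $H_h^2$ bound coming from energy stability,
finishes the proof. Higher order expansions or linear refinement conditions
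also appear in later work on related singular problems \cite{GWWZ,DWW,SZ}.
By a different route, Li and Tang \cite{LT} obtained uniform separation for a
time discretization of the two dimensional Cahn-Hilliard equation from
estimates on the chemical potential. We know of no other convergence proof for
the scheme of \cite{CJW}.

We prove all three theorems, with the same numbering, and use no result of
\cite{CJW}. Our contributions are the following.

(1) We obtain the error estimate from a single linear estimate (see Theorem
\ref{thm:error}). After a discrete product rule, the scheme reads
\[
\frac{\phi^n-\phi^{n-1}}{\dt}=\epsilon^4\Delta_h^3\phi^n
+\Delta_h\Nh(\phi^n,\phi^{n-1}),
\]
where $\Nh$ contains only differences of order at most two. Since $H^3_h$
controls a grid function and its first differences pointwise, $\Nh$ is
Lipschitz from $H_h^3$ to $L_h^2$ near the exact solution. Together with the
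outer Laplacian, this is a loss of five derivatives. The sixth order linear
part recovers them at the price of the integrable kernel $t^{-5/6}$. A fixed
point argument therefore produces a solution of the scheme within $O(\dt+h^2)$
of the exact one, and by uniqueness it is the numerical solution. Correctors,
inverse inequalities and energy estimates are not needed.

(2) The conclusion is stronger than that of \cite{CJW}. The condition
$\dt\le C_1h$ is removed, the optimal rate holds in $l^\infty(0,T;H_h^3)$ and in
the maximum norm, and less regularity is assumed.

(3) We shorten the proof of unique solvability and positivity (see Theorem
\ref{thm:solv}). In \cite{CJW}, as in \cite{CWWW}, boundary minimizers of a
convex functional are excluded by estimating directional derivatives on
truncated sets. For the FCH energy this can be skipped, because the functional
contains $\frac12\|\beta(\phi)\|_2^2$ and so blows up at the boundary.

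The tools in (1) are classical. Smoothing estimates in fractional power spaces
are the basis of Henry's theory of semilinear parabolic equations \cite{Henry};
for time discretizations see \cite{CT,Slod}. Constructing the discrete solution
in a ball around the exact one goes back at least to Keller \cite{Keller}, see
also \cite{LMSS}, and the exponential weight is Bielecki's device \cite{Biel}.
Our observation is that the scheme of \cite{CJW} fits this framework in
$H^3_h$, uniformly in $h$. The scheme, its energy decomposition, its variational
formulation and the proof of energy stability are due to \cite{CJW}.

Section \ref{sec:scheme} describes the scheme. Sections \ref{sec:solv} and
\ref{sec:energy} treat solvability and energy stability. Section
\ref{sec:conv} contains the error estimate, and Section \ref{sec:remarks}
comments on its scope.

\section{The Numerical Scheme}
\label{sec:scheme}

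Set $\kappa=\lambda+\epsilon^p\eta$, $\gamma=\epsilon^2(\lambda+\kappa)$ and
\[
q(r)=\beta(r)\beta'(r)+\lambda\kappa r,\qquad
g(r)=\lambda r\beta'(r)+\kappa\beta(r).
\]
Eliminating $\omega$ from \eqref{FCH} gives
$\mu=\epsilon^4\Delta^2\phi+\mathcal N(\phi)$, where
\begin{equation}\label{Ncont}
\mathcal N(u)=q(u)-2\epsilon^2\beta'(u)\Delta u
-\epsilon^2\beta''(u)|\nabla u|^2+\gamma\Delta u-g(u).
\end{equation}

\subsection{The finite difference spatial discretization}

Let $h=1/N$ with $N\in\mathbb Z^+$. We write $\Cp$ for the space of real
$\Omega$-periodic functions on the cell centers $h(\mathbb Z+\frac12)^d$. It
carries the inner product $\langle u,v\rangle=h^d\sum u(x)v(x)$, where the sum
runs over one period, the associated norm $\|\cdot\|_2$, and the maximum norm
$\|\cdot\|_\infty\ge\|\cdot\|_2$. The mean of $u$ is
$\overline u=\langle u,1\rangle$, and $\Cz$ is the subspace of functions with
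zero mean.

Let $\nu_1,\dots,\nu_d$ be the coordinate vectors. The operators
\[
D_\zeta u(x)=\frac{u(x+\frac h2\nu_\zeta)-u(x-\frac h2\nu_\zeta)}{h},\qquad
A_\zeta u(x)=\frac{u(x+\frac h2\nu_\zeta)+u(x-\frac h2\nu_\zeta)}{2}
\]
map cell-centered functions to face-centered ones. The same formulas define
operators $d_\zeta$, $a_\zeta$ in the opposite direction. These are the adjoints
of $-D_\zeta$ and $A_\zeta$ when the faces carry the same inner product. We put
\[
\Delta_h=\sum_\zeta d_\zeta D_\zeta,\qquad
\|\nabla_hu\|_2^2=\sum_\zeta\|D_\zeta u\|_2^2=-\langle\Delta_hu,u\rangle .
\]
For each of the $2d$ directions $\nu\in\{\pm\nu_1,\dots,\pm\nu_d\}$ we also write
\[
u_\nu(x)=u(x+h\nu),\qquad \partial_\nu u=(u_\nu-u)/h .
\]

The functions $\exp(2\pi ik\cdot x)$, with $k\in\mathbb Z^d$ and
$-N/2<k_\zeta\le N/2$, form an orthonormal eigenbasis of $-\Delta_h$. The
eigenvalues are
\begin{equation}\label{eig}
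\Lambda_k=\frac4{h^2}\sum_\zeta\sin^2(\pi k_\zeta h)\ge16|k|^2 .
\end{equation}
Thus $\Delta_h$ is invertible on $\Cz$, and its inverse has norm at most $1$.
For $v\in\Cz$ with Fourier coefficients $\widehat v_k$, let
\[
\|v\|_{-1,h}^2=\langle v,(-\Delta_h)^{-1}v\rangle,\qquad
\|v\|_{3,h}^2=\|\nabla_h\Delta_hv\|_2^2=\sum_{k\ne0}\Lambda_k^3|\widehat v_k|^2 .
\]

\begin{lm}\label{lm:sob}
For $v\in\Cz$, each of $\|v\|_\infty$, $\|\partial_\nu v\|_\infty$ and
$\|\Delta_hv\|_2$ is at most $\|v\|_{3,h}$.
\end{lm}

\begin{proof}
Since $\Lambda_k\ge1$ for $k\ne0$, the last bound is clear. The multiplier of
$\partial_\nu$ has modulus at most $\Lambda_k^{1/2}$, so the first two norms are
at most
\[
\sum_{k\ne0}\Lambda_k^{1/2}|\widehat v_k|
\le\Big(\sum_{k\ne0}\Lambda_k^{-2}\Big)^{1/2}\|v\|_{3,h}.
\]
As $d\le3$, at most $26j^2$ vectors $k$ satisfy $\max_\zeta|k_\zeta|=j\ge1$.
Hence \eqref{eig} gives
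$\sum_{k\ne0}\Lambda_k^{-2}\le\frac{26}{256}\sum_{j\ge1}j^{-2}<1$.
\end{proof}

\subsection{A convex-concave energy decomposition}

For $\|u\|_\infty<1$, the discrete energy of \cite{CJW} is $E_h=E_h^c-E_h^e$,
where
\begin{align*}
E_h^c(u)&=\frac{\epsilon^4}2\|\Delta_hu\|_2^2+\frac12\|\beta(u)\|_2^2
+\frac{\lambda\kappa}2\|u\|_2^2
+\epsilon^2\sum_\zeta\big\langle\beta'(u),a_\zeta(|D_\zeta u|^2)\big\rangle,\\
E_h^e(u)&=\frac\gamma2\|\nabla_hu\|_2^2
+\big\langle\lambda u\beta(u)+\epsilon^p\eta B(u),1\big\rangle .
\end{align*}
Their gradients with respect to $\langle\cdot,\cdot\rangle$ are
\begin{gather*}
\delta E_h^c(u)=\epsilon^4\Delta_h^2u+q(u)+\epsilon^2\mathcal G_h(u),\qquad
\delta E_h^e(u)=-\gamma\Delta_hu+g(u),\\
\mathcal G_h(u):=\sum_\zeta\Big[\beta''(u)\,a_\zeta(|D_\zeta u|^2)
-2d_\zeta\big(A_\zeta(\beta'(u))D_\zeta u\big)\Big].
\end{gather*}

\begin{prop}\label{prop:convex}
$E_h^c$ and $E_h^e$ are convex on $\{u\in\Cp:\|u\|_\infty<1\}$.
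\end{prop}

\begin{proof}
We have $\beta'>0$, while $\beta(r)$ and $\beta''(r)$ have the sign of $r$.
Hence $q'=(\beta')^2+\beta\beta''+\lambda\kappa$ and
$g'=\lambda r\beta''+(\lambda+\kappa)\beta'$ are positive. This leaves only the
last term of $E_h^c$. It is a positive combination of values of
\[
\beta'(r)s^2=\frac{s^2}{1+r}+\frac{s^2}{1-r}
\]
at pairs $(r,s)$ that depend linearly on $u$. It is convex because, for $y>0$,
the function $s^2/y=\max_{b\in\mathbb R}(2bs-b^2y)$ is a maximum of linear
functions of $(s,y)$.
\end{proof}

\subsection{The first order numerical scheme}

Given $\phi^{n-1}\in\Cp$ with $\|\phi^{n-1}\|_\infty<1$, the scheme of
\cite{CJW} seeks $\phi^n\in\Cp$ with $\|\phi^n\|_\infty<1$ such that
\begin{equation}\label{scheme}
\frac{\phi^n-\phi^{n-1}}{\dt}=\Delta_h\mu^n,\qquad
\mu^n=\delta E_h^c(\phi^n)-\delta E_h^e(\phi^{n-1}).
\end{equation}
We bring $\mu^n$ into a form parallel to \eqref{Ncont}. The definitions give
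$\sum_\zeta a_\zeta(|D_\zeta u|^2)=\frac12\sum_\nu(\partial_\nu u)^2$ and, for
$b\in\Cp$, the product rule
\[
2\sum_\zeta d_\zeta(A_\zeta b\,D_\zeta u)
=\frac1h\sum_\nu(b+b_\nu)\partial_\nu u
=2b\,\Delta_hu+\sum_\nu\partial_\nu b\,\partial_\nu u .
\]
For $b=\beta'(u)$ we have
$\partial_\nu b=\partial_\nu u\int_0^1\beta''(u+\xi(u_\nu-u))\,\mathrm d\xi$.
Therefore
\begin{gather}
\mu^n=\epsilon^4\Delta_h^2\phi^n+\Nh(\phi^n,\phi^{n-1}),\label{mu}\\
\Nh(u,v):=q(u)-2\epsilon^2\beta'(u)\Delta_hu
+\epsilon^2\sum_\nu c(u,u_\nu)(\partial_\nu u)^2+\gamma\Delta_hv-g(v),\label{Nh}
\end{gather}
where
\[
c(r,s)=\frac12\beta''(r)-\int_0^1\beta''\big(r+\xi(s-r)\big)\,\mathrm d\xi .
\]
The function $c$ is smooth on $(-1,1)^2$, does not depend on $h$, and satisfies
$c(r,r)=-\frac12\beta''(r)$.

\section{Unique Solvability and Positivity-Preserving Property}
\label{sec:solv}

\begin{thm}[Unique solvability and positivity]\label{thm:solv}
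Let $\dt,h>0$ be arbitrary, and let $\phi^{n-1}\in\Cp$ satisfy
$\|\phi^{n-1}\|_\infty<1$. Then \eqref{scheme} has exactly one solution
$\phi^n\in\Cp$ with $\|\phi^n\|_\infty<1$. It satisfies
$\overline{\phi^n}=\overline{\phi^{n-1}}$.
\end{thm}

\begin{proof}
Since $\Delta_h$ maps into $\Cz$, every solution lies in the relatively open
convex set
$\mathcal A=\{u\in\Cp:\|u\|_\infty<1,\ \overline u=\overline{\phi^{n-1}}\}$.
Put $b=\delta E_h^e(\phi^{n-1})$ and
\[
\mathcal J(u)=\frac1{2\dt}\|u-\phi^{n-1}\|_{-1,h}^2+E_h^c(u)-\langle b,u\rangle,
\qquad u\in\mathcal A .
\]
A point $u\in\mathcal A$ is critical for $\mathcal J$ if and only if
$\dt^{-1}(-\Delta_h)^{-1}(u-\phi^{n-1})+\delta E_h^c(u)-b$ is constant, that is,
if and only if $u$ solves \eqref{scheme}. By Proposition \ref{prop:convex},
$\mathcal J$ is strictly convex, so it has at most one critical point.

All terms of $E_h^c$ are nonnegative, and so
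\[
\mathcal J(u)\ge\frac{h^d}2\,\beta(\|u\|_\infty)^2-\|b\|_2\longrightarrow+\infty
\qquad\text{as }\|u\|_\infty\to1 .
\]
Thus $\{\mathcal J\le\mathcal J(\phi^{n-1})\}$ is a nonempty compact subset of
$\mathcal A$. It contains a minimizer of $\mathcal J$, which is a critical point.
\end{proof}

\section{Unconditional Energy Stability}
\label{sec:energy}

For completeness we include the usual convex splitting argument. It plays no
role in Section \ref{sec:conv}.

\begin{thm}[Energy stability]\label{thm:energy}
For all $\dt,h>0$, the solution of \eqref{scheme} satisfies
$E_h(\phi^n)+\dt\|\nabla_h\mu^n\|_2^2\le E_h(\phi^{n-1})$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:convex}, $E_h^c$ lies above its tangent plane at
$\phi^n$, and $E_h^e$ lies above its tangent plane at $\phi^{n-1}$. Hence
\[
E_h(\phi^n)-E_h(\phi^{n-1})\le\langle\mu^n,\phi^n-\phi^{n-1}\rangle
=-\dt\|\nabla_h\mu^n\|_2^2 .\qedhere
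\]
\end{proof}

\section{Optimal Rate Convergence Analysis and Error Estimate}
\label{sec:conv}

Let $\Phi$ be a solution of \eqref{FCH} such that, for some $\theta_0\in(0,1)$,
\begin{gather}
\Phi\in C^2([0,T];\Hp2)\cap C^1([0,T];\Hp4)\cap C([0,T];\Hp{10}),\label{reg}\\
|\Phi|\le1-\theta_0\quad\text{on }\overline\Omega\times[0,T].\label{sep}
\end{gather}
Here $\Hp s$ is the periodic Sobolev space on $\Omega$. The hypotheses of
\cite[Theorem 5.1]{CJW} on $\Phi$ are \eqref{sep} and
\[
\Phi\in H^4(0,T;\Hp2)\cap H^2(0,T;\Hp8)\cap C([0,T];\Hp{12}),
\]
which implies \eqref{reg}.

Let $\Phi_N=\mathcal P_N\Phi$ be the truncation of the Fourier series of $\Phi$
to the frequencies with $\max_\zeta|k_\zeta|\le N/2$, and let $\mathcal P_h$
denote restriction to the cell centers. Put $t_n=n\dt$ and
$M=\lfloor T/\dt\rfloor$. The initial datum and the error are the same as in
\cite{CJW}:
\[
U^n=\mathcal P_h\Phi_N(t_n),\qquad\phi^0=U^0,\qquad e^n=U^n-\phi^n .
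\]
Throughout this section, constants depend only on $\Phi$, $\theta_0$, $T$ and
the parameters in \eqref{FCH}. This includes those implicit in $O(\cdot)$.

\begin{thm}[Error estimate]\label{thm:error}
Assume \eqref{reg} and \eqref{sep}. There are constants $C,\sigma_0>0$ such
that, whenever $\dt\le\sigma_0$ and $h\le\sigma_0$, the solution of
\eqref{scheme} is well defined and satisfies, for $0\le m\le M$,
\begin{equation}\label{main}
\|\nabla_h\Delta_he^m\|_2\le C(\dt+h^2),\qquad\overline{e^m}=0,\qquad
\|\phi^m\|_\infty\le1-\frac{\theta_0}4 .
\end{equation}
Moreover, $\|e^m\|_\infty+\max_\nu\|\partial_\nu e^m\|_\infty\le C(\dt+h^2)$ and
\begin{equation}\label{old}
\|e^m\|_2+\Big[\epsilon^4\dt\sum_{n=1}^m
\big(\|\nabla_h\Delta_he^n\|_2^2+\|\Delta_he^n\|_2^2\big)\Big]^{1/2}
\le C(\dt+h^2).
\end{equation}
\end{thm}

\begin{rem}
Estimate \eqref{old}, under the additional condition $\dt\le C_1h$, is
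\cite[Theorem 5.1]{CJW}.
\end{rem}

\subsection{Consistency analysis}

The projection $\mathcal P_N$ commutes with $\partial_t$. By Parseval's identity
it does not increase Sobolev norms, and
$\|u-\mathcal P_Nu\|_{H^s}\le Ch^2\|u\|_{H^{s+2}}$. Since
$\Hp{s+2}\hookrightarrow C^s$ for $d\le3$, assumption \eqref{reg} gives,
uniformly in $t$,
\begin{gather}
\|\Phi_N\|_{C^6}+\|\partial_t\Phi_N\|_{C^2}+\|\partial_t^2\Phi_N\|_{C^0}\le C,
\label{bounds}\\
\|\Phi-\Phi_N\|_{C^4}+\|\partial_t(\Phi-\Phi_N)\|_{C^0}\le Ch^2 .\label{proj}
\end{gather}
From now on, $h$ is so small that
\begin{equation}\label{sepN}
|\Phi_N|\le1-\theta_0/2\quad\text{on }\overline\Omega\times[0,T].
\end{equation}
Every nonconstant Fourier mode of $\Phi_N$ has zero grid mean. Hence
$\overline{U^n}=\int_\Omega\Phi(t_n)\,\mathrm dx$, which is independent of $n$
by \eqref{FCH}.

\begin{lm}\label{lm:cons}
For $1\le n\le M$ there is $\tau^n\in\Cp$ with $\|\tau^n\|_2\le C_0(\dt+h^2)$
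and
\begin{equation}\label{cons}
\frac{U^n-U^{n-1}}{\dt}=\epsilon^4\Delta_h^3U^n
+\Delta_h\big[\Nh(U^n,U^{n-1})+\tau^n\big].
\end{equation}
\end{lm}

\begin{proof}
Let $\mu=\epsilon^4\Delta^2\Phi+\mathcal N(\Phi)$ be the exact chemical
potential, and set
\begin{align*}
\rho_1&=\dt^{-1}(U^n-U^{n-1})-\Delta_h\mathcal P_h\mu(t_n),\\
\rho_2&=\mathcal P_h\mu(t_n)-\epsilon^4\Delta_h^2U^n-\Nh(U^n,U^{n-1}).
\end{align*}
Then $\rho_1\in\Cz$, and \eqref{cons} holds with
$\tau^n=\Delta_h^{-1}\rho_1+\rho_2$. It suffices to show that $\rho_1$ and
$\rho_2$ are $O(\dt+h^2)$ pointwise. We use the Taylor estimates
\[
|\Delta_hu-\Delta u|\le Ch^2\|u\|_{C^4},\qquad
|\Delta_h^2u-\Delta^2u|\le Ch^2\|u\|_{C^6}.
\]

Since $\Phi$ is bounded in $C^8$ and satisfies \eqref{sep}, $\mu$ is bounded in
$C^4$. Together with \eqref{bounds} and \eqref{proj}, this shows that both
terms of $\rho_1$ differ by $O(\dt+h^2)$ from
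$\partial_t\Phi(t_n)=\Delta\mu(t_n)$.

For $\rho_2$, put $u=\Phi_N(t_n)$, fix a grid point $x$ and an index $\zeta$,
and let
\[
Q(s)=c\big(u(x),u(x+s\nu_\zeta)\big)
\Big(\int_0^1\partial_{x_\zeta}u(x+\xi s\nu_\zeta)\,\mathrm d\xi\Big)^2 .
\]
By \eqref{bounds} and \eqref{sepN} we have $|Q''|\le C$. So the terms
$\nu=\pm\nu_\zeta$ of the sum in \eqref{Nh} add up to
\[
Q(h)+Q(-h)=2Q(0)+O(h^2)=-\beta''(u(x))\,|\partial_{x_\zeta}u(x)|^2+O(h^2).
\]
Comparing \eqref{Nh} with \eqref{Ncont}, and then using \eqref{proj}, we find at
the grid points
\[
\epsilon^4\Delta_h^2U^n+\Nh(U^n,U^n)
=\epsilon^4\Delta^2u+\mathcal N(u)+O(h^2)=\mu(t_n)+O(h^2).
\]
Finally, \eqref{bounds} and \eqref{sepN} give
\[
\Nh(U^n,U^n)-\Nh(U^n,U^{n-1})
=\gamma\Delta_h(U^n-U^{n-1})-g(U^n)+g(U^{n-1})=O(\dt).\qedhere
\]
\end{proof}

\subsection{Estimates for the nonlinear and linear parts}

\begin{lm}\label{lm:lip}
There is a constant $L>0$ with the following property. Let $1\le n\le M$, and
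let $w,z\in\Cz$ satisfy $\|w\|_{3,h},\|z\|_{3,h}\le\theta_0/4$. Then $U^n-w$ and
$U^{n-1}-z$ take values in $I=[-1+\theta_0/4,\,1-\theta_0/4]$, and
\[
\|\Nh(U^n,U^{n-1})-\Nh(U^n-w,U^{n-1}-z)\|_2
\le L\big(\|w\|_{3,h}+\|z\|_{3,h}\big).
\]
\end{lm}

\begin{proof}
The first claim follows from \eqref{sepN} and Lemma \ref{lm:sob}. By
\eqref{bounds} and the same lemma, $|\partial_\nu U^n|$,
$|\partial_\nu(U^n-w)|$ and $|\Delta_hU^n|$ are bounded by a constant $K$. The
functions $q$, $g$, $\beta'$ are Lipschitz on $I$, and
$(r,s,y)\mapsto c(r,s)y^2$ is Lipschitz on $I^2\times[-K,K]$. Also,
\begin{multline*}
\beta'(U^n)\Delta_hU^n-\beta'(U^n-w)\Delta_h(U^n-w)\\
=\big(\beta'(U^n)-\beta'(U^n-w)\big)\Delta_hU^n+\beta'(U^n-w)\Delta_hw .
\end{multline*}
By \eqref{Nh}, the difference in question is therefore bounded pointwise by
\[
C\Big(\|w\|_\infty+\max_\nu\|\partial_\nu w\|_\infty+\|z\|_\infty
+|\Delta_hw|+|\Delta_hz|\Big).
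\]
Take the $\|\cdot\|_2$ norm and apply Lemma \ref{lm:sob}.
\end{proof}

The next lemma is the only stability estimate we need.

\begin{lm}\label{lm:lin}
Let $\alpha>0$ with $\alpha\dt\le1$, and let $f^1,\dots,f^M\in\Cp$ satisfy
$\|f^n\|_2\le b\exp(\alpha t_n)$. Then the linear scheme
\begin{equation}\label{lin}
\frac{v^n-v^{n-1}}{\dt}=\epsilon^4\Delta_h^3v^n+\Delta_hf^n,\qquad v^0=0,
\end{equation}
has a unique solution. It lies in $\Cz$ and satisfies
\[
\|v^m\|_{3,h}\le C_\epsilon\,\alpha^{-1/6}\,b\exp(\alpha t_m),
\qquad C_\epsilon:=3\,\Gamma(1/6)\,\epsilon^{-10/3}.
\]
\end{lm}

\begin{proof}
With $R=(1-\epsilon^4\dt\,\Delta_h^3)^{-1}$, the solution is
\[
v^m=\dt\sum_{n=1}^mR^{m-n+1}\Delta_hf^n\in\Cz .
\]
Put $s_n=t_m-t_{n-1}$. Bernoulli's inequality and the bound $y^{5/6}\le1+y$ for
$y\ge0$ give, for every $\Lambda\ge0$,
\begin{equation}\label{mult}
\frac{\Lambda^{5/2}}{(1+\epsilon^4\dt\Lambda^3)^{m-n+1}}
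\le\frac{\Lambda^{5/2}}{1+\epsilon^4s_n\Lambda^3}\le(\epsilon^4s_n)^{-5/6}.
\end{equation}
By Parseval's identity,
$\|R^{m-n+1}\Delta_hf^n\|_{3,h}\le(\epsilon^4s_n)^{-5/6}\|f^n\|_2$. Since
$\alpha t_n\le1+\alpha t_m-\alpha s_n$, it follows that
\[
\|v^m\|_{3,h}\le3\epsilon^{-10/3}\,b\exp(\alpha t_m)
\sum_{n=1}^m\dt\,s_n^{-5/6}\exp(-\alpha s_n).
\]
The last sum is a right endpoint Riemann sum of a positive decreasing function.
It is therefore at most
$\int_0^\infty s^{-5/6}\exp(-\alpha s)\,\mathrm ds=\Gamma(1/6)\,\alpha^{-1/6}$.
\end{proof}

\subsection{Error estimate in $l^\infty(0,T;H_h^3)$}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Fix $\alpha=\big(C_\epsilon(C_0+2L)\big)^6$, which does not depend on $\dt$ or
$h$. Choose $\sigma_0$ so small that $\dt,h\le\sigma_0$ implies \eqref{sepN} and
\begin{equation}\label{small}
\alpha\dt\le1,\qquad(\dt+h^2)\exp(\alpha T)\le\theta_0/4 .
\end{equation}
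Let $\mathcal B$ be the set of sequences $w=(w^0,\dots,w^M)$ in $\Cz$ with
\[
w^0=0,\qquad\|w^n\|_{3,h}\le(\dt+h^2)\exp(\alpha t_n),\quad1\le n\le M .
\]
It is a nonempty compact convex subset of a finite dimensional space. For
$w\in\mathcal B$, let $\mathcal Tw$ be the solution of \eqref{lin} with
\[
f^n=\tau^n+\Nh(U^n,U^{n-1})-\Nh(U^n-w^n,U^{n-1}-w^{n-1}).
\]
By \eqref{small} and Lemmas \ref{lm:cons} and \ref{lm:lip}, $f^n$ is well
defined, depends continuously on $w$, and satisfies
\[
\|f^n\|_2\le(C_0+2L)(\dt+h^2)\exp(\alpha t_n).
\]
Lemma \ref{lm:lin} and the choice of $\alpha$ now show that $\mathcal T$ maps
$\mathcal B$ continuously into itself. By Brouwer's theorem, $\mathcal T$ has a
fixed point $w\in\mathcal B$.

Put $\psi^n=U^n-w^n$. Then $\psi^0=\phi^0$, and
$\|\psi^n\|_\infty\le1-\theta_0/4$ by Lemma \ref{lm:lip}. Subtracting
\eqref{lin}, with $v=w$, from \eqref{cons} gives
\[
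\frac{\psi^n-\psi^{n-1}}{\dt}=\epsilon^4\Delta_h^3\psi^n
+\Delta_h\Nh(\psi^n,\psi^{n-1}).
\]
By \eqref{mu}, this is the scheme \eqref{scheme}. The uniqueness in Theorem
\ref{thm:solv} yields $\psi^n=\phi^n$ for all $n\le M$. Thus
$e=w\in\mathcal B$, which proves \eqref{main} with $C=\exp(\alpha T)$.

The remaining bounds follow from Lemma \ref{lm:sob}. In particular, the left
side of \eqref{old} is at most
$(1+\epsilon^2\sqrt{2T})\max_{n\le m}\|e^n\|_{3,h}$.
\end{proof}

\begin{rem}
The proof applies to arbitrary variable steps $\dt_n=t_n-t_{n-1}$, with
$\dt=\max_n\dt_n$ and no condition on step ratios. Theorem \ref{thm:solv} and
Lemmas \ref{lm:cons} and \ref{lm:lip} concern a single step. In Lemma
\ref{lm:lin}, the $n$th summand has weight $\dt_n$, and the first denominator in
\eqref{mult} becomes $\prod_{j=n}^m(1+\epsilon^4\dt_j\Lambda^3)$, which is still
at least $1+\epsilon^4s_n\Lambda^3$.
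\end{rem}

\section{Concluding Remarks}
\label{sec:remarks}

The scheme of \cite{CJW} converges at the rate $O(\dt+h^2)$ in
$l^\infty(0,T;H_h^3)$ as $\dt$ and $h$ tend to zero independently. Convexity
enters the error analysis only through uniqueness. The singularity at $\pm1$
does not enter at all, since the fixed point argument stays in a fixed
neighborhood of the exact solution.

The argument relies on the constant coefficient of the leading operator, and we
make no claim for variable mobility. The constant in Theorem \ref{thm:error} is
exponential in $T$ and in negative powers of $\epsilon$ and $\theta_0$, and we
have not tried to optimize it. As in \cite{CJW}, the smoothness and strict
separation of the exact solution are hypotheses.

\begin{thebibliography}{99}

\bibitem{SW} G. Schimperna, H. Wu, On a class of sixth-order Cahn-Hilliard-type
equations with logarithmic potential, SIAM J. Math. Anal. 52 (2020) 5155--5195.

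\bibitem{Feng} W. Feng, Z. Guan, J. Lowengrub, C. Wang, S.M. Wise, Y. Chen, A
uniquely solvable, energy stable numerical scheme for the functionalized
Cahn-Hilliard equation and its convergence analysis, J. Sci. Comput. 76 (2018)
1938--1967.

\bibitem{ES} C.M. Elliott, A.M. Stuart, The global dynamics of discrete
semilinear parabolic equations, SIAM J. Numer. Anal. 30 (1993) 1622--1663.

\bibitem{Eyre} D.J. Eyre, Unconditionally gradient stable time marching the
Cahn-Hilliard equation, Mater. Res. Soc. Symp. Proc. 529 (1998) 39--46.

\bibitem{CE} M.I.M. Copetti, C.M. Elliott, Numerical analysis of the
Cahn-Hilliard equation with a logarithmic free energy, Numer. Math. 63 (1992)
39--65.

\bibitem{CWWW} W. Chen, C. Wang, X. Wang, S.M. Wise, Positivity-preserving,
energy stable numerical schemes for the Cahn-Hilliard equation with logarithmic
potential, J. Comput. Phys. X 3 (2019) 100031.

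\bibitem{CJW} W. Chen, J. Jing, H. Wu, A uniquely solvable, positivity-preserving
and unconditionally energy stable numerical scheme for the functionalized
Cahn-Hilliard equation with logarithmic potential, arXiv:2210.08501 (2022).

\bibitem{Liu} C. Liu, C. Wang, S.M. Wise, X. Yue, S. Zhou, A
positivity-preserving, energy stable and convergent numerical scheme for the
Poisson-Nernst-Planck system, Math. Comp. 90 (2021) 2071--2106.

\bibitem{GWWZ} Y. Guo, C. Wang, S.M. Wise, Z. Zhang, Convergence analysis of a
positivity-preserving numerical scheme for the Cahn-Hilliard-Stokes system with
Flory-Huggins energy potential, Math. Comp. 93 (2024) 2185--2214.

\bibitem{DWW} A.E. Diegel, C. Wang, S.M. Wise, Convergence analysis of a
preconditioned steepest descent solver for the Cahn-Hilliard equation with
logarithmic potential, arXiv:2401.16316 (2024).

\bibitem{SZ} Y. Sheng, Z. Zhang, A second order positivity-preserving scheme for
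the nonlocal Cahn-Hilliard system with variable mobility and logarithmic
Flory-Huggins potential, arXiv:2609.06092 (2026).

\bibitem{LT} D. Li, T. Tang, Stability of the semi-implicit method for the
Cahn-Hilliard equation with logarithmic potentials, arXiv:2106.09903 (2021).

\bibitem{Henry} D. Henry, Geometric Theory of Semilinear Parabolic Equations,
Lecture Notes in Math. 840, Springer, Berlin, 1981.

\bibitem{CT} M. Crouzeix, V. Thom\'ee, On the discretization in time of
semilinear parabolic equations with nonsmooth initial data, Math. Comp. 49
(1987) 359--377.

\bibitem{Slod} M. Slodi\v{c}ka, Smoothing effect and discretization in time to
semilinear parabolic equations with nonsmooth data, Comment. Math. Univ.
Carolin. 32 (1991) 703--713.

\bibitem{Keller} H.B. Keller, Approximation methods for nonlinear problems with
application to two-point boundary value problems, Math. Comp. 29 (1975)
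464--474.

\bibitem{LMSS} J.C. L\'opez-Marcos, J.M. Sanz-Serna, Stability and convergence in
numerical analysis III: linear investigation of nonlinear stability, IMA J.
Numer. Anal. 8 (1988) 71--84.

\bibitem{Biel} A. Bielecki, Une remarque sur la m\'ethode de
Banach-Cacciopoli-Tikhonov dans la th\'eorie des \'equations diff\'erentielles
ordinaires, Bull. Acad. Polon. Sci. Cl. III 4 (1956) 261--264.

\end{thebibliography}

\end{document}
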